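# Spectral convergence of reduced Ruelle–Pollicott resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekroun, Tantet, Dijkstra and Neelin related the reduced Ruelle–Pollicott (RP) resonances of a partially observed diffusion to the generator $\mathcal G$ of its conditional expectation, in an integrated sense. When the noise acts on the observed variables, we prove operator-norm convergence at small lag, and convergence of the resonances with multiplicities and without spurious limits. We assume no reversibility, sector condition or time-scale separation. The result covers Ulam's discretization on a bounded window, which converges on a grid of mesh $\delta$ at lag $\tau$ if and only if $\delta^2/\tau\to0$. It covers the whole space under a necessary tightness condition. We also compute the leading error terms, and give an exact criterion for recovering the decay rates of the full system at large lag.

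## 1. Setting and previous results

Let
$$dX_t=F(X_t)\,dt+\sigma(X_t)\,dW_t$$
be a non-explosive diffusion in $\mathbb R^d$ with locally Lipschitz coefficients and an invariant probability measure $\mu$. Unless a starting point is indicated, $X_0\sim\mu$. Write $P_t=e^{tK}$ for its semigroup on $L^2(\mu)$.

We observe $Y=h(X)$, where $h\in C^2(\mathbb R^d;\mathbb R^n)$. By Itô's formula,
$$dY_t=\beta(X_t)\,dt+s(X_t)\,dW_t,$$
with $\beta$ continuous and $s$ locally Lipschitz. Let $m$ be the law of $Y_0$, and let $\mu_y$ be the law of $X_0$ given $Y_0=y$. Unmarked norms and inner products of functions of $y$ are those of complex $L^2(m)$.

With the isometry $Uf=f\circ h$, the reduced Markov operator is
$$T_\tau=U^*P_\tau U,\qquad T_\tau f(y)=E[f(Y_\tau)\mid Y_0=y].$$
As in [1, §3.3], the *reduced resonances* are the numbers $\tau^{-1}\log\zeta$ (principal branch), where $\zeta\ne0$ is an eigenvalue of $T_\tau$ or of its discretization. The effective generator [1, 2] is formally
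$$\mathcal L=a:\nabla^2+b\cdot\nabla,\qquad a(y)=\tfrac12\int ss^{\mathsf T}d\mu_y,\qquad b(y)=\int\beta\,d\mu_y .$$

The main result of [1] (Theorem 3 and Corollary 2) compares $\int T_t'f\,dm$ with $\int U^*KUf\,dm$ as $t\to0$ or $t\to\infty$, where $T_t'=dT_t/dt$. Both integrals vanish by invariance of $\mu$, so this comparison does not locate any eigenvalue.

The strongest related results known to me are the following.

* **Small lag.** Brunick and Shreve [3] construct solutions of the effective equation as subsequential weak limits of concatenated processes. Ley [4] studies this kind of limit for Gaussian processes, and Chen [5] analyses the finite-lag chain for linear SDEs.
* **Product formulas.** If $C_c^\infty$ is a core, the Trotter–Chernoff theorem [6] gives strong convergence of $T_{t/j}^{\,j}$. Strong convergence does not control spectra. The operator-norm Chernoff theorems of Neidhardt–Zagrebnov and Cachia–Zagrebnov, surveyed in [7], concern self-adjoint or quasi-sectorial contractions. They take norm-resolvent convergence as a hypothesis.
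* **Eigenvalue estimates.** Comparisons between reduced and full spectra are known under time-scale separation [8] or reversibility [9, 10]. Numerical diffusion in Ulam's method at short lags is a recognized effect [11].
* **Large lag.** Webber et al. [12] determine the eigenvalue asymptotics for reversible processes and a finite basis. Antecedents include [13] in lattice field theory and [14] for matrices.

## 2. New results

We use three hypotheses.

* **(A1)** $s(x)s(x)^{\mathsf T}$ is invertible for every $x$, and $\int(|\beta|^2+|s|^4)\,d\mu<\infty$.
* **(A2)** For each ball $B\subset\mathbb R^n$ there are a compact set $\mathcal C\subset\mathbb R^d$ and $c>0$ such that $\mu(\mathcal C\cap h^{-1}S)\ge c|S|$ for all Borel $S\subset B$.
* **(A3)** $m=\rho\,dy$, the functions $\rho$ and $\rho a$ are locally bounded, and $\rho^{-1}\operatorname{div}(\rho a)\in L^2(m)$.

The hidden variables may be free of noise. For additive noise of full rank on the observed variables, one moment condition implies all three hypotheses (Theorem 2).

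Let $D$ be a bounded Lipschitz domain or $\mathbb R^n$. Let $H\subset L^2(m)$ consist of the functions vanishing off $D$, and put $\mathcal V=H\cap H^1_{\rm loc}(\mathbb R^n)$. Let $\mathcal G$ be the Dirichlet realization of $\mathcal L$, with domain $\{u\in\mathcal V:\mathcal Lu|_D\in H\}$. Lemma 5 makes this definition precise and shows that $\mathcal G$ generates a contraction semigroup.

A *scheme* consists of lags $\tau_k\to0$, Borel windows $D_k\subset D$, and orthogonal projections $Q_k$. The windows must eventually contain each compact subset of $D$. The projections are of one of two kinds:

* $Q_k=1_{D_k}$, in which case we set $\delta_k=0$;
* $Q_kf$ vanishes off $D_k$ and equals the $m$-average of $f$ on each cell of a countable partition of $D_k$. Each cell lies in a cube of side $\delta_k\to0$.

In a *grid scheme* the cells are the sets $D_k\cap\delta_k(i+[0,1)^n)$, $i\in\mathbb Z^n$. On $H$ define
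$$\Gamma_k=Q_kT_{\tau_k}Q_k,\quad A_k=\frac{\Gamma_k-I}{\tau_k},\quad R_k=(I-A_k)^{-1},\quad R=(I-\mathcal G)^{-1}.$$
For a finite partition, $\Gamma_k$ is the matrix of transition probabilities estimated in [1, §3.3].

With $\chi_r=1_{\{|y|>r\}}$, the tightness condition is
$$\lim_{r\to\infty}\limsup_{k\to\infty}\big\|\Gamma_k^{\lfloor t/\tau_k\rfloor}\chi_r\big\|=0\quad\text{for all }t>0.\tag{T}$$
It holds trivially when $D$ is bounded.

**Theorem 1 (small lag).** Assume (A1)–(A3).

**(a)** If $\delta_k^2/\tau_k\to0$, then $R_k\to R$ strongly, and $\Gamma_k^{j_k}\to e^{t\mathcal G}$ strongly whenever $j_k\tau_k\to t\ge0$. The same holds for the adjoints.

**(b)** If also (T) holds, then for all $t>0$ the operator $e^{t\mathcal G}$ is compact and
$$\big\|\Gamma_k^{\lfloor t/\tau_k\rfloor}-e^{t\mathcal G}\big\|\to0,\qquad\|R_k-R\|\to0 .$$
Let $M>0$ be such that $\mathcal G$ has no eigenvalue of real part $-M$. List its eigenvalues of real part $>-M$ as $\lambda_1,\dots,\lambda_N$, with algebraic multiplicity. For large $k$, the spectrum of $\Gamma_k$ in $\{|\zeta|\ge e^{-M\tau_k}\}$ consists of exactly $N$ eigenvalues, counted in the same way. They can be numbered so that
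$$\tau_k^{-1}\log\zeta_{k,i}\to\lambda_i .$$
The Riesz projections of the corresponding clusters converge in norm.

**(c)** Both conditions are necessary. For a grid scheme, strong convergence $\Gamma_k^{\lfloor t/\tau_k\rfloor}\to e^{t\mathcal G}$ for all $t>0$ implies $\delta_k^2/\tau_k\to0$. For any scheme, norm convergence to a compact semigroup implies (T).

**Theorem 2 (checking the hypotheses).**

**(a)** Suppose $\sigma$ is constant, $h$ is linear, $s=h\sigma$ has rank $n$, and $hF\in L^p(\mu)$ for some $p>n$ with $p\ge2$. Then (A1)–(A3) hold.

**(b)** Assume (A1)–(A3), $D=\mathbb R^n$ and $\delta_k^2/\tau_k\to0$. Each of the following implies (T).

1. $Q_k=I$, and $2h\cdot\beta+\operatorname{tr}(ss^{\mathsf T})\le c_1-c_2(1+|h|^2)^{1+\varepsilon}$ for some $c_1,c_2,\varepsilon>0$.
2. For some $c,C>0$, $\|P_t\|_{L^p\to L^q}\le e^{Ct}$ whenever $1<p\le q\le2$ and $q-1=e^{ct}(p-1)$.
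3. $e^{t\mathcal G}$ is compact for $t>0$, and the scheme is a grid scheme whose windows are balls growing sufficiently slowly.

Part (a) covers the nonlinear slow–fast system of [1, §4] for every value of its time-scale parameter (Section 9).

**Theorem 3 (the error).** In the setting of Theorem 1(b), let $D_k=D=\mathbb R^n$, with a grid scheme or with $Q_k=I$. Let $\lambda$ be an algebraically simple eigenvalue of $\mathcal G$, with
$$\mathcal G\psi=\lambda\psi,\qquad\mathcal G^*\phi=\bar\lambda\phi,\qquad\langle\psi,\phi\rangle=1 .$$
Assume that $U\psi\in\operatorname{Dom}K^2$, $U\phi\in\operatorname{Dom}(K^*)^2$ and $\psi,\phi\in C^1$. Assume also that
$$G(y)=\sup_{|y'-y|\le1}\big(|\nabla\psi(y')|+|\nabla\phi(y')|\big)$$
lies in $L^2(m)$. Then the reduced resonance converging to $\lambda$ equals
$$\lambda+\frac{\tau_k}2\big\langle(K-\lambda)U\psi,(K^*-\bar\lambda)U\phi\big\rangle_\mu-\frac{\delta_k^2}{12\tau_k}\int\nabla\psi\cdot\nabla\bar\phi\,dm+o\Big(\tau_k+\frac{\delta_k^2}{\tau_k}\Big).$$

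The first correction is a matrix element of the Mori–Zwanzig memory kernel at time zero. The second is an analogue of Sheppard's correction for binned data. Taking $\tau_k\asymp\delta_k$ gives an error $O(\delta_k)$.

The last theorem does not use (A1)–(A3). Fix an orthogonal projection $Q$ of $L^2(m)$ such that $QT_\tau Q$ is compact for large $\tau$. List its eigenvalues $\zeta_i(\tau)$ with multiplicity by decreasing modulus, padding with zeros.

Fix $\omega$ above the essential growth bound of $(P_t)$. Let $\kappa_1,\dots,\kappa_N$ be the RP resonances of the full system with real part $>\omega$. These are eigenvalues of $K$, listed with algebraic multiplicity by decreasing real part. Call $l$ a *gap index* if $l=N$ or $\operatorname{Re}\kappa_l>\operatorname{Re}\kappa_{l+1}$. For such $l$, let $E_l$ be the Riesz projection of $\kappa_1,\dots,\kappa_l$, and set
$$\Pi=UQU^*,\qquad\Delta_l=\det\big(E_l\Pi|_{\operatorname{Ran}E_l}\big).$$

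**Theorem 4 (large lag).** There is $c>0$ such that, for each gap index $l$,
$$\zeta_1(\tau)\cdots\zeta_l(\tau)=e^{\tau(\kappa_1+\dots+\kappa_l)}\big(\Delta_l+O(e^{-c\tau})\big)\qquad(\tau\to\infty).$$
Moreover, $\tau^{-1}\log|\zeta_i(\tau)|\to\operatorname{Re}\kappa_i$ for all $i\le N$ if and only if all $\Delta_l$ are nonzero. In that case the error is $O(\tau^{-1}\log\tau)$.

This allows complex resonances and Jordan blocks. Section 9 shows that the large-lag limits need not lie in the spectrum of $\mathcal G$.

## 3. The effective generator

Condition (A2) says that $\rho(y)\mu_y(\mathcal C)\ge c$ for a.e. $y\in B$. Thus $\rho$ is locally bounded below, and $\rho a$ is locally uniformly elliptic.

Put $J=\rho b-\operatorname{div}(\rho a)$. Then $J\in L^2_{\rm loc}$ and $J/\rho\in L^2(m)$. For $u\in H^1_{\rm loc}$ define the distributions
$$\rho\mathcal L^\pm u=\operatorname{div}(\rho a\nabla u)\pm J\cdot\nabla u .$$
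On test functions $\mathcal L^+=\mathcal L$.

Write $L_\tau=(T_\tau-I)/\tau$. For $\varphi\in C_c^\infty(\mathbb R^n)$, Itô's formula and (A1) give $U\varphi\in\operatorname{Dom}K$ and
$$L_\tau\varphi\to\mathcal L\varphi\quad\text{in }L^2(m).\tag{1}$$
Hence $\int\mathcal L\varphi\,dm=0$, that is, $\operatorname{div}J=0$.

Let $\mathcal G^\pm$ be $\mathcal L^\pm$ on the domain $\{u\in\mathcal V:\mathcal L^\pm u|_D\in H\}$, and set $\mathcal G=\mathcal G^+$.

**Lemma 5.** The operators $\mathcal G^\pm$ generate contraction semigroups on $H$ and are adjoint to each other.

*Proof.* We first prove that $I-\mathcal G^\pm$ is injective, by a truncation argument of the type used by Zhikov [15] for square-integrable divergence-free drifts. Let $u\in\mathcal V$ be real, with
$$\int\big(\rho u\varphi+\rho a\nabla u\cdot\nabla\varphi\mp\varphi\,J\cdot\nabla u\big)\,dy=0\qquad(\varphi\in C_c^\infty(D)).$$
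The identity extends to bounded, compactly supported $\varphi\in H^1$ vanishing off $D$. Indeed, since $\partial D$ is Lipschitz, these are limits of test functions both in $H^1$ and boundedly a.e., and $J\cdot\nabla u\in L^1_{\rm loc}$.

Take $\varphi=\eta\,\theta'(u)$, where $\theta(v)=\sqrt{1+v^2}-1$ and $0\le\eta\in C_c^\infty(\mathbb R^n)$. Drop the nonnegative term containing $\theta''$ and integrate by parts, using $\operatorname{div}J=0$. This gives
$$\int\eta\,u\,\theta'(u)\,dm\le\int\theta(u)\,\mathcal L^\mp\eta\,dm .$$
Choose $\eta(y)=\eta_0(y/r)$, with $\eta_0=1$ near $0$, and let $r\to\infty$. The right side tends to zero because $a,b,J/\rho$ and $\theta(u)$ lie in $L^2(m)$. Hence $u=0$.

For surjectivity, choose increasing finite-dimensional subspaces of $C_c^\infty(D)$ whose union approximates every test function in $C^1$, with supports in a fixed compact set. The compressions of $\mathcal L^+$ and $\mathcal L^-$ to these spaces are dissipative and mutually adjoint. The Galerkin solutions $u_i$ of $(1-\mathcal L^\pm)u=f$ satisfy
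$$\|u_i\|^2+\int a\nabla u_i\cdot\nabla\bar u_i\,dm=\operatorname{Re}\langle f,u_i\rangle .$$
They are therefore bounded in $H$ and in $H^1_{\rm loc}$. Every weak limit solves the equation, so they converge weakly to its unique solution $R^\pm f$.

In the limit, $(R^+)^*=R^-$ and $\|R^\pm f\|^2\le\operatorname{Re}\langle f,R^\pm f\rangle$. Thus $\mathcal G^\pm$ are densely defined, $m$-dissipative and mutually adjoint. The Lumer–Phillips theorem completes the proof. ∎

## 4. A one-step compactness estimate

Let $\gamma_x$ be the centered Gaussian density with covariance $s(x)s(x)^{\mathsf T}$. We write $\|\cdot\|_1$ for the Lebesgue $L^1$ norm, or the total variation norm. Let $\eta_r$ be a standard mollifier at scale $r$. The next proof uses the coefficient-freezing idea of Fournier–Printems and Debussche–Romito [16].

**Lemma 6.** For $x$ in a compact set and $\tau\le1$, the law of $(Y_\tau-h(x))/\sqrt\tau$ given $X_0=x$ is within $C\tau^{1/4}$ of $\gamma_x$ in total variation.

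*Proof.* Let $\hat X$ be $X$ stopped on leaving the unit ball about $x$. Uniformly in $x$, we have $E|\hat X_t-\hat X_{t'}|^2\le C|t-t'|$ for $t,t'\le1$. In particular, stopping occurs before time $\tau$ with probability at most $C\tau$. So it suffices to treat $\xi_1$, where
$$\xi_v=\tau^{-1/2}\Big(\int_0^{v\tau}\beta(\hat X_t)\,dt+\int_0^{v\tau}s(\hat X_t)\,dW_t\Big).$$
For $0<\varepsilon\le1$ put
$$\xi^\varepsilon=\xi_{1-\varepsilon}+\tau^{-1/2}s(\hat X_{(1-\varepsilon)\tau})(W_\tau-W_{(1-\varepsilon)\tau}).$$
The Itô isometry gives $E|\xi_1-\xi^\varepsilon|\le C\varepsilon\sqrt\tau$. The density $p_\varepsilon$ of $\xi^\varepsilon$ is a mixture of Gaussians with covariance at least $c\varepsilon I$. Hence $\|\nabla p_\varepsilon\|_1\le C\varepsilon^{-1/2}$.

Let $q=p_\varepsilon-p_{\varepsilon/2}$. If $|g|\le1$, then $g*\eta_r$ is $C/r$-Lipschitz. Therefore
$$\|q\|_1\le\|q-q*\eta_r\|_1+\|q*\eta_r\|_1\le Cr\varepsilon^{-1/2}+C\varepsilon\sqrt\tau/r .$$
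Optimizing in $r$ gives $\|q\|_1\le C(\varepsilon\tau)^{1/4}$. Sum over $\varepsilon=1,\frac12,\frac14,\dots$, and note that $p_1=\gamma_x$. ∎

The key estimate allows different functions at the two ends of a time step. This is what lets us avoid a sector condition.

**Lemma 7.** For each ball $B$ there are $C,\tau_0>0$ such that, for all $u,f\in L^2(m)$, $\tau\le\tau_0$ and $|z|\le1$,
$$\|u(\cdot+z)-u\|_{L^2(B,dy)}\le C\,(|z|+\sqrt\tau)\Big(\tfrac1\tau E|f(Y_\tau)-u(Y_0)|^2\Big)^{1/2}.\tag{2}$$
In particular, suppose $\tau_k\to0$, $\|u_k\|\le C$ and $E|f_k(Y_{\tau_k})-u_k(Y_0)|^2\le C\tau_k$. Then $(u_k)$ is precompact in $L^2_{\rm loc}$, and its limit points lie in $H^1_{\rm loc}$.

*Proof.* Apply (A2) to the unit neighbourhood $B'$ of $B$, obtaining $\mathcal C$. Fix Borel versions of $u$ and $f$, and set
$$g_0(x)^2=\tau^{-1}E_x|f(Y_\tau)-u(h(x))|^2 .$$
Let $x,x'\in\mathcal C$ satisfy $|h(x)-h(x')|\le\sqrt\tau$. The Gaussian approximations of the two laws of $Y_\tau$ both have density at least $c\tau^{-n/2}$ on $B(h(x),\sqrt\tau)$. By Lemma 6, for small $\tau$ the two true laws dominate a common measure $\nu$ of mass at least $c_0>0$.

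Comparing the constants $u(h(x))$ and $u(h(x'))$ with $f$ in $L^2(\nu)$ gives
$$\sqrt{c_0}\,|u(h(x))-u(h(x'))|\le\sqrt\tau\,\big(g_0(x)+g_0(x')\big).$$
Average over $x\sim\mu_y(\cdot\mid\mathcal C)$ and $x'\sim\mu_{y'}(\cdot\mid\mathcal C)$. With $g(y)=c_0^{-1/2}\int g_0\,d\mu_y(\cdot\mid\mathcal C)$, we obtain
$$|u(y)-u(y')|\le\sqrt\tau\,\big(g(y)+g(y')\big)\qquad\text{if }|y-y'|\le\sqrt\tau,$$
for $y,y'\in B'$ outside a null set. This is a single-scale form of Hajłasz's pointwise inequality [17].

By Jensen's inequality and (A2), $\int_{B'}g^2dy\le C\int g_0^2\,d\mu$. Splitting $z$ into $\lceil|z|/\sqrt\tau\rceil$ equal steps proves (2).

For the last assertion, (2) gives $\|u_k-u_k*\eta_r\|_{L^2(B)}\le C(r+\sqrt{\tau_k})$. For fixed $r$ the sequence $u_k*\eta_r$ is precompact in $L^2(B)$, so $(u_k)$ is too. Any limit satisfies $\|u(\cdot+z)-u\|_{L^2(B)}\le C|z|$, and hence lies in $H^1_{\rm loc}$. ∎

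## 5. Proof of Theorem 1

We often drop the index $k$ from $\tau$, $\delta$ and $Q$. Stationarity and conditional Jensen give
$$\mathcal E_\tau(v):=-\operatorname{Re}\langle L_\tau v,v\rangle=\frac1{2\tau}E|v(Y_\tau)-v(Y_0)|^2,\qquad\|L_\tau^*v\|^2\le\frac2\tau\mathcal E_\tau(v).\tag{3}$$
Expanding the square gives
$$\|f\|^2-\|QT_\tau f\|^2=\min_{u\in\operatorname{Ran}Q}E|f(Y_\tau)-u(Y_0)|^2,\tag{4}$$
with the minimum attained at $u=QT_\tau f$.

If $g\in\operatorname{Ran}Q$ and $v$ is $R_kg$ or $R_k^*g$, then $v\in\operatorname{Ran}Q$ and
$$\|v\|_\tau^2:=\|v\|^2+\mathcal E_\tau(v)=\operatorname{Re}\langle g,v\rangle.\tag{5}$$
Also $\|R_k-R_kQ\|\le\tau$ on $H$. Finally, the Neumann series gives
$$R_k=\int_0^\infty(1+\tau)^{-\lfloor t/\tau\rfloor-1}\,\Gamma_k^{\lfloor t/\tau\rfloor}\,dt.\tag{6}$$

### Part (a)

Let $g_k\rightharpoonup g$ in $H$, and put $v_k=R_k^*Qg_k$. By (5), $\|v_k\|_\tau$ is bounded. By Lemma 7, every subsequence has a further subsequence converging weakly in $H$, and strongly in $L^2_{\rm loc}$, to some $v\in\mathcal V$.

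For $\varphi\in C_c^\infty(D)$ and large $k$, we have $\|\varphi-Q\varphi\|\le C\delta$ and
$$\langle Q\varphi,g_k\rangle=\langle\varphi-L_\tau\varphi,v_k\rangle+\langle\varphi-Q\varphi,L_\tau^*v_k\rangle .$$
By (3), the last term is $O(\delta/\sqrt\tau)$, which tends to zero. By (1), $\langle\varphi,g\rangle=\langle\varphi-\mathcal L\varphi,v\rangle$. This says that $(1-\mathcal L^-)v=g$ in $D$, so $v=R^*g$ by Lemma 5. Thus
$$g_k\rightharpoonup g\quad\Longrightarrow\quad R_k^*g_k\to R^*g\ \text{ weakly in }H\text{ and strongly in }L^2_{\rm loc}.\tag{7}$$

Constant sequences in (7) show that $R_k\to R$ weakly. Now take $g_k=(R_k-R)f\rightharpoonup0$. Then $\|g_k\|^2=\langle f,(R_k-R)^*g_k\rangle\to0$, so $R_k\to R$ strongly.

For bounded $g$ we have $|R_k^*g|\le\|g\|_\infty$, because $\Gamma_k^*$ is sub-Markov. Hence (7) gives $R_k^*g\to R^*g$ in $H$. By density, $R_k^*\to R^*$ strongly.

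For contractions, strong resolvent convergence of $(\Gamma_k-I)/\tau_k$ to a generator implies strong convergence of $\Gamma_k^{\lfloor t/\tau_k\rfloor}$ to its semigroup, locally uniformly in $t\ge0$ [6, Theorem 1.6.5]. Applying this to $\Gamma_k$ and $\Gamma_k^*$ proves (a).

### Part (b)

Fix $t>0$, and put $j_k=\lfloor t/\tau_k\rfloor$, $S_k=\Gamma_k^{j_k}$ and $S=e^{t\mathcal G}$. We claim that, along any subsequence,
$$f_k\rightharpoonup0\quad\Longrightarrow\quad\|S_kf_k\|\to0.\tag{8}$$
The numbers $\|\Gamma_k^if_k\|^2$ are bounded and decrease in $i$. By the pigeonhole principle, some $i_k\in[1,j_k/2]$ satisfies
$$\|\Gamma_k^{i_k}f_k\|^2-\|\Gamma_k^{i_k+1}f_k\|^2\le C\tau_k .$$
By (4) and Lemma 7, the functions $u_k=\Gamma_k^{i_k+1}f_k$ are precompact in $L^2_{\rm loc}$.

Along any subsequence on which $i_k\tau_k$ converges, strong convergence of the adjoints gives $u_k\rightharpoonup0$. Hence $\|(1-\chi_r)u_k\|\to0$ for each $r$. Since $S_kf_k=\Gamma_k^{j_k-i_k-1}u_k$,
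$$\limsup_k\|S_kf_k\|\le C\limsup_k\big\|\Gamma_k^{\lfloor t/(3\tau_k)\rfloor}\chi_r\big\|.$$
Letting $r\to\infty$ and using (T) proves (8).

If $g_l\rightharpoonup0$, choose increasing $k_l$ with $\|(S_{k_l}-S)g_l\|\to0$. Then (8) gives $Sg_l\to0$, so $S$ is compact. If $f_k\rightharpoonup f$, then (a), (8) and compactness give $(S_k-S)f_k\to0$. Applying this to weakly convergent subsequences of near-maximizers yields $\|S_k-S\|\to0$.

By (6) and dominated convergence, $\|R_k-R\|\to0$. Also $R=\int_0^\infty e^{-t}e^{t\mathcal G}dt$ is compact.

We turn to the spectrum. The essential norm of $\Gamma_k^{\lfloor1/\tau_k\rfloor}$ tends to zero. So for large $k$, the spectrum of $\Gamma_k$ in $|\zeta|\ge e^{-M\tau_k}$ consists of finitely many eigenvalues of finite multiplicity.

Let $\zeta_k$ be such eigenvalues, with unit eigenvectors $f_k$, and put $\alpha_k=(\zeta_k-1)/\tau_k$. Along a subsequence with $f_k\rightharpoonup f$,
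$$\|e^{\mathcal G}f\|=\lim\big\|\Gamma_k^{\lfloor1/\tau_k\rfloor}f_k\big\|\ge e^{-M}.$$
Thus $f\neq0$, and
$$|1-\alpha_k|^{-1}=\|R_kf_k\|\to\|Rf\|>0 .$$
It follows that all such $\alpha_k$ stay in a fixed bounded set. In particular, $\tau_k^{-1}\log\zeta_k=\alpha_k+O(\tau_k)$.

Norm-resolvent convergence gives $(z-A_k)^{-1}\to(z-\mathcal G)^{-1}$ in norm, uniformly on compact subsets of the resolvent set of $\mathcal G$. Such subsets are therefore eventually free of spectrum of $A_k$. Integrating around each $\lambda_i$ gives norm convergence of the Riesz projections, so their ranks eventually agree. This proves (b).

### Part (c)

If $S$ is compact, then $\|S\chi_r\|\to0$. This proves the necessity of (T).

Now consider a grid scheme that converges strongly. By (6), $R_k\to R$ strongly. Fix a real nonzero $\varphi\in C_c^\infty(D)$, and put
$$u_k=R_kQ(\varphi-\mathcal L\varphi),\qquad w_k=u_k-\varphi .$$
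Then $w_k\to0$ in $H$. By (5) and (1), both $\mathcal E_\tau(u_k)$ and $\mathcal E_\tau(\varphi)$ tend to $-\langle\mathcal L\varphi,\varphi\rangle$. In particular, $\mathcal E_\tau(w_k)$ is bounded. We claim that the associated symmetric bilinear form satisfies
$$\mathcal E_\tau(w_k,\varphi)\to0.\tag{9}$$

Set
$$\xi_k=\frac{Y_\tau-Y_0}{\sqrt\tau},\qquad d_k(y,\xi)=\frac{w_k(y+\sqrt\tau\,\xi)-w_k(y)}{\sqrt\tau}.$$
The variables $d_k(Y_0,\xi_k)$ are bounded in $L^2$. By (A1), $\xi_k-s(X_0)W_\tau/\sqrt\tau\to0$ in $L^2$, so $|\xi_k|^2$ is uniformly integrable. It follows that
$$\tau^{-1/2}\big(\varphi(Y_\tau)-\varphi(Y_0)\big)-\nabla\varphi(Y_0)\cdot\xi_k\to0\quad\text{in }L^2 .$$
After truncation, (9) therefore reduces to proving
$$E\big[d_k(Y_0,\xi_k)\,\Theta(X_0,\xi_k)\big]\to0$$
for bounded, compactly supported Borel functions $\Theta$.

By Lemma 6, the law $\nu_k$ of $(X_0,\xi_k)$ converges in total variation to $\nu=\mu(dx)\gamma_x(\xi)d\xi$. By (2), $d_k$ is bounded in $L^2_{\rm loc}(dy\,d\xi)$. Thus $d_k\Theta$ is bounded in both $L^2(\nu_k)$ and $L^2(\nu)$. By Cauchy–Schwarz, replacing $\nu_k$ by $\nu$ costs $O(\|\nu_k-\nu\|_1^{1/2})$.

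The resulting integral is $\int d_k\tilde\Theta\,dy\,d\xi$ for a fixed bounded, compactly supported function $\tilde\Theta$. Moving the difference quotient onto a test function shows that $d_k\to0$ in distributions, hence weakly in $L^2_{\rm loc}$. This proves (9).

Expanding $\mathcal E_\tau(\varphi+w_k)$ now gives $\mathcal E_\tau(w_k)\to0$. Choose a ball $B\Subset D$ with $|\partial_1\varphi|\ge c>0$ on its closure, and let $z=(\delta/2,0,\dots,0)$. On half of each grid cube contained in $B$, we have $u_k(y+z)=u_k(y)$. So (2) yields
$$c'\delta\le\|w_k(\cdot+z)-w_k\|_{L^2(B)}\le(\delta+\sqrt\tau)\,o(1).$$
Hence $\delta=o(\sqrt\tau)$. ∎

**Remark 8.** Let $D=\mathbb R^n$ and $Uf\in\operatorname{Dom}K$. Then $L_\tau f\to U^*KUf$. Part (a) with $Q_k=I$ gives $f\in\operatorname{Dom}\mathcal G$ and $\mathcal Gf=U^*KUf$. So $\mathcal G$ extends the operator defined in [1]. Likewise $\mathcal G^*$ extends $U^*K^*U$.

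## 6. Proof of Theorem 2

### Part (a)

Condition (A1) is immediate. After a linear change of $y$ and a rotation of $W$, we may assume that $sW=W'$, the vector of the first $n$ components of $W$. Then $b\in L^p(m)$, and
$$\int\big(\tfrac12\Delta\varphi+b\cdot\nabla\varphi\big)\,dm=0$$
for all test functions $\varphi$. Two known results apply to probability measures satisfying this equation.

* If $b\in L^2(m)$, then $m$ has a density $\rho\in W^{1,1}$ with $\int|\nabla\rho|^2/\rho<\infty$ [18].
* If $b\in L^p(m)$ with $p>n$, then the density is continuous [19].

Together they give (A3).

For (A2), fix a ball $B$ and choose $r_0$ with $\mu\{|x|\le r_0\}>0$. Choose $\ell$ such that $|y-hx|\le\ell-1$ for all $y\in B$ and $|x|\le r_0$. Put
$$\mathcal C=\{|x|\le r_0+\|\sigma\|\ell+2\},\qquad u=\beta1_{\mathcal C}.$$
Fix $t>0$ with $t\sup_{\mathcal C}|F-\sigma(u,0)|\le1$.

Start $X$ at a point $x$ with $|x|\le r_0$. By Girsanov's theorem, $\tilde W_v=W_v+\int_0^v(u(X_r),0)\,dr$ is a Brownian motion on $[0,t]$ under a measure $\tilde P$, and
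$$Z=\frac{dP}{d\tilde P}=\exp\Big(\int_0^tu(X_v)\cdot d\tilde W'_v-\frac12\int_0^t|u(X_v)|^2dv\Big).$$
On the event $\Omega_0=\{\sup_{v\le t}|\tilde W_v|\le\ell\}$, the path $X$ stays in $\mathcal C$, and $Y_t=hx+\tilde W'_t$.

Condition on $\tilde W'_t=w$, where $|w|\le\ell-1$. The law of the process $\tilde W_v-(v/t)(w,0)$ does not depend on $w$, and it stays in the unit ball with positive probability. Hence $\Omega_0$ has conditional probability at least $c_0>0$.

Under this conditioning, $\tilde W'$ is a Brownian motion plus the bridge drift $(w-\tilde W'_v)/(t-v)$. The mean absolute value of this drift is at most $|w|/t+\sqrt{n/(t-v)}$, which is integrable on $[0,t]$. Since $u$ is bounded, $\tilde E[\,|\log Z|\mid\tilde W'_t=w]\le C$. Markov's inequality gives
$$\tilde E[Z1_{\Omega_0}\mid\tilde W'_t=w]\ge\tfrac12c_0e^{-2C/c_0}.$$
Therefore $P_x(X_t\in\mathcal C,\ Y_t\in S)\ge c|S|$ for $S\subset B$, uniformly in $|x|\le r_0$. Integrating against the invariant measure $\mu$ proves (A2).

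### Part (b)

*Case 1.* Put $V(y)=1+|y|^2$ and $g(v)=c_1-c_2v^{1+\varepsilon}$. Let $\Phi_t$ be the flow of $\dot v=g(v)$ on $(0,\infty)$.

Since $\partial_v\Phi_t=\exp\int_0^tg'(\Phi_r)\,dr$, each $\Phi_t$ is increasing and concave. Also $\partial_t\Phi_t=g\,\partial_v\Phi_t$. For $t>0$, the quantity $\sup_v\Phi_t(v)$ is finite and nonincreasing in $t$.

By Itô's formula, $r\mapsto\Phi_{t+\tau-r}(V(Y_r))$ is a nonnegative local supermartingale on $[0,\tau]$. Thus $T_\tau[\Phi_t(V)]\le\Phi_{t+\tau}(V)$. Iterating, $T_\tau^jV\le C_t$ whenever $j\tau\ge t/2$. Cauchy–Schwarz then gives
$$\|T_\tau^j(\chi_rf)\|^2\le\int(T_\tau^j\chi_r)(T_\tau^j|f|^2)\,dm\le C_tr^{-2}\|f\|^2 .$$

*Case 2.* The operators $U$, $U^*$ and $Q_k$ contract every $L^p$. Composing the assumed bounds gives $\|\Gamma_k^j\|_{L^p\to L^2}\le e^{Cj\tau}$ for $p=1+e^{-cj\tau}$. Now use $\|\chi_rf\|_{L^p(m)}\le m\{|y|>r\}^{1/p-1/2}\|f\|$.

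*Case 3.* Let $\Gamma_{k,l}$ be the grid operator with window $B_l=\{|y|<l\}$, $l\in\mathbb N$. Let $S_l(t)$ be the Dirichlet semigroup on $B_l$, extended by zero. Since $1_{B_l}T_\tau1_{B_l}\le T_\tau$ on nonnegative functions, Theorem 1(a) gives $0\le S_l(t)\le e^{t\mathcal G}$ in the same sense. Hence
$$\sup_l\|S_l(t)\chi_r\|\le\|e^{t\mathcal G}\chi_r\|\to0\qquad(r\to\infty).$$
By Theorem 1(b), there is $k(l)$ such that
$$\big\|\Gamma_{k,l}^{\lfloor t/\tau_k\rfloor}-S_l(t)\big\|\le1/l\qquad\text{for }k\ge k(l),\ t\in\{1,\tfrac12,\dots,\tfrac1l\}.$$
Take radii $l_k\to\infty$ with $k\ge k(l_k)$ eventually. Then (T) holds for $t=1,\frac12,\frac13,\dots$, and so for all $t>0$ by contractivity. ∎

## 7. Proof of Theorem 3

Write $T=T_\tau$ and $L=L_\tau$, and set
$$e=\psi-Q\psi,\qquad e'=\phi-Q\phi,\qquad\varepsilon=\tau+\delta/\sqrt\tau .$$
Then $|e|+|e'|\le C\delta G$. If $Q=I$, then $e=e'=0$ and Step 1 is trivial.

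**Step 1: two estimates on cells.** We prove
$$\langle e,e'\rangle=\frac{\delta^2}{12}\int\nabla\psi\cdot\nabla\bar\phi\,dm+o(\delta^2),\tag{10}$$
and, uniformly in $v\in L^2(m)$,
$$|\langle Tv,e'\rangle|\le o(\delta)\,\mathcal N(v),\qquad\mathcal N(v)^2:=\|v\|^2-\|QTv\|^2.\tag{11}$$

At a Lebesgue point $y$ of $\rho$, the conditional law of $m$ on the cell of $y$, rescaled to the unit cube, tends to the uniform law. So $\delta^{-2}$ times the covariance of $\psi$ and $\phi$ on this cell tends to $\frac1{12}\nabla\psi(y)\cdot\nabla\bar\phi(y)$. It is bounded by $CG(y)^2$, so dominated convergence proves (10).

For (11), draw $y\sim m$, and draw $y'$ from $m$ conditioned on the cell of $y$. Then $y'\sim m$. Let $p_y$ be the law of $Y_\tau$ given $Y_0=y$, and put $\vartheta=\frac12\|p_y-p_{y'}\|_1$.

We first check that $\vartheta\to0$ in probability. By Lemma 6, the conditional law of $(Y_\tau-y)/\sqrt\tau$ approaches $q_y=\int\gamma_x\,\mu_y(dx)$ in $m$-mean total variation. The map $y\mapsto q_y\in L^1(\mathbb R^n)$ can be approximated in $m$-mean by uniformly continuous maps, so $E\|q_y-q_{y'}\|_1\to0$. Finally, $|y-y'|/\sqrt\tau\to0$ uniformly, and translations are continuous in $L^1$. These three facts give the claim.

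Let $\varsigma(y)$ be the standard deviation of $v$ under $p_y$. Then
$$\mathcal N(v)^2=E\,\varsigma(y)^2+\tfrac12E|Tv(y)-Tv(y')|^2 .$$
Couple $p_y$ and $p_{y'}$ maximally, and subtract from each sample of $v$ its mean. The difference of the centered samples has mean zero. On the coupling event it is the constant $Tv(y')-Tv(y)$. Cauchy–Schwarz on the complementary event gives
$$(1-\vartheta)\,|Tv(y)-Tv(y')|\le\sqrt\vartheta\,\big(\varsigma(y)+\varsigma(y')\big).$$
Since $Qe'=0$,
$$\langle Tv,e'\rangle=E\big[(Tv(y)-Tv(y'))\,\overline{e'(y)}\big].$$
Splitting according to whether $\vartheta\le\eta$, where $0<\eta<\frac12$, we get
$$|\langle Tv,e'\rangle|\le C\delta\,\mathcal N(v)\Big(\sqrt\eta+E\big[G(y)^21_{\vartheta>\eta}\big]^{1/2}\Big).$$
Let $k\to\infty$ and then $\eta\to0$ to obtain (11).

**Step 2: the eigenvector.** By Remark 8 and Taylor's formula,
$$r:=(L-\lambda)\psi=\tfrac\tau2U^*K^2U\psi+o(\tau),\qquad r':=(L^*-\bar\lambda)\phi=O(\tau)$$
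in $L^2(m)$. Put $g=(A_k-\lambda)Q\psi$. For $v\in\operatorname{Ran}Q$, (3) gives
$$|\langle g,v\rangle|=|\langle r,v\rangle-\langle e,L^*v\rangle|\le C\varepsilon\|v\|_\tau .$$
By (5), $\|R_kg\|_\tau\le C\varepsilon$.

For $z$ on a small fixed circle about $\lambda$, the resolvents $(z-A_k)^{-1}$ are uniformly bounded by Theorem 1(b). The resolvent identity
$$(z-A_k)^{-1}g=R_kg+(1-z)R_k(z-A_k)^{-1}g$$
first gives $\|(z-A_k)^{-1}g\|\le C\varepsilon$, since the resolvents commute. Together with (5), it then gives $\|(z-A_k)^{-1}g\|_\tau\le C\varepsilon$.

The Riesz projection of $Q\psi$ is $u=Q\psi+w$, where
$$w=\frac1{2\pi i}\oint\frac{(z-A_k)^{-1}g}{z-\lambda}\,dz\in\operatorname{Ran}Q,\qquad\|w\|_\tau\le C\varepsilon .$$
Since $\lambda$ is simple, $A_ku=\alpha u$ with $\alpha\to\lambda$. Also $\langle u,\phi\rangle\to1$.

**Step 3: the eigenvalue.** We have
$$(\alpha-\lambda)\langle u,\phi\rangle=\langle(L-\lambda)Q\psi,Q\phi\rangle+\langle(L-\lambda)w,Q\phi\rangle .$$
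By (4), $\mathcal N(w)^2\le2\tau\mathcal E_\tau(w)$. So by (11), the second term is
$$\langle w,r'\rangle-\tau^{-1}\langle Tw,e'\rangle=O(\varepsilon\tau)+o(\varepsilon\delta/\sqrt\tau)=o(\tau+\delta^2/\tau).$$
The first term is
$$\langle r,\phi\rangle-\langle r,e'\rangle-\langle e,r'\rangle+\tau^{-1}\langle Te,e'\rangle-(\tau^{-1}+\lambda)\langle e,e'\rangle .$$
Here $\langle r,e'\rangle$ and $\langle e,r'\rangle$ are $O(\tau\delta)$. Since $\mathcal N(e)\le\|e\|$, (11) gives $\langle Te,e'\rangle=o(\delta^2)$. With (10), we obtain
$$\alpha=\lambda+\frac\tau2\langle KU\psi,K^*U\phi\rangle_\mu-\frac{\delta^2}{12\tau}\int\nabla\psi\cdot\nabla\bar\phi\,dm+o(\tau+\delta^2/\tau).$$
The resonance is $\tau^{-1}\log(1+\tau\alpha)=\alpha-\tau\lambda^2/2+o(\tau)$. Finally, Remark 8 gives
$$\langle KU\psi,K^*U\phi\rangle_\mu-\lambda^2=\langle(K-\lambda)U\psi,(K^*-\bar\lambda)U\phi\rangle_\mu .$$
This is the stated formula. ∎

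## 8. Proof of Theorem 4

The operators $QT_\tau Q$ and $\Pi P_\tau\Pi$ have the same nonzero eigenvalues. We use the classical exterior-power method. For a compact operator, the nonzero eigenvalues of its $i$-th exterior power are the products of $i$ nonzero eigenvalues with distinct indices. Put $\Sigma_i=\kappa_1+\dots+\kappa_i$.

Let $l$ be a gap index. The spectral decomposition [20, Theorem V.3.1] gives
$$\|P_\tau(I-E_l)\|\le Ce^{\omega'\tau}\quad\text{for some }\omega'<\operatorname{Re}\kappa_l .$$
Up to a fixed similarity,
$$\Lambda^iP_\tau=\bigoplus_{r=0}^i\Lambda^{i-r}(P_\tau|_{\operatorname{Ran}E_l})\otimes\Lambda^r(P_\tau|_{\ker E_l}).$$
For $i\le l$ and $\tau\ge2$, the $r$-th summand has norm at most $C\tau^Ce^{\tau(\operatorname{Re}\Sigma_{i-r}+r\omega')}$. Hence
$$|\zeta_1\cdots\zeta_i|\le\|\Lambda^iP_\tau\|\le C\tau^Ce^{\tau\operatorname{Re}\Sigma_i}.\tag{12}$$

For $i=l$, the summand $r=0$ is the scalar $e^{\tau\Sigma_l}$, and the other summands are exponentially smaller. Thus, for some $c>0$,
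$$M_\tau:=e^{-\tau\Sigma_l}\Lambda^l(\Pi P_\tau\Pi)=M_\infty+O(e^{-2c\tau}),\qquad M_\infty=\Lambda^l(\Pi E_l\Pi).$$
The operator $M_\infty$ has rank at most one and trace $\Delta_l$, so $M_\infty^2=\Delta_lM_\infty$. Every spectral value $z$ of $M_\tau$ therefore satisfies $|z(z-\Delta_l)|\le Ce^{-2c\tau}$. If $\Delta_l\ne0$, it is an isolated eigenvalue of $M_\infty$, and $M_\tau$ has an eigenvalue near it. In either case, a spectral value of largest modulus is $\Delta_l+O(e^{-c\tau})$. This proves the product formula.

If some $\Delta_l=0$, the formula gives
$$\limsup_{\tau\to\infty}\tau^{-1}\log|\zeta_1\cdots\zeta_l|<\operatorname{Re}\Sigma_l,$$
so convergence fails for some $i\le l$.

Suppose all $\Delta_l\ne0$. Then $\log|\zeta_1\cdots\zeta_i|=\tau\operatorname{Re}\Sigma_i+O(1)$ at $i=0$ and at each gap index. Between consecutive such indices, the left side is concave in $i$, while $\operatorname{Re}\Sigma_i$ is affine. Hence
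$$\log|\zeta_1\cdots\zeta_i|\ge\tau\operatorname{Re}\Sigma_i-C\qquad(i\le N).$$
Combining this with (12) and taking differences gives $\log|\zeta_i|=\tau\operatorname{Re}\kappa_i+O(\log\tau)$. ∎

## 9. Examples and limitations

**The slow–fast system of [1, §4].** Consider
$$\begin{aligned}dx&=(\lambda x-fy-\gamma xz)\,dt+\sigma\,dW^1,\\ dy&=(fx+\lambda y-\gamma yz)\,dt+\sigma\,dW^2,\\ dz&=-\epsilon^{-1}(z-x^2-y^2)\,dt+\sigma\epsilon^{-1/2}dW^3,\end{aligned}$$
with $\gamma,\epsilon,\sigma>0$ and observed variables $(x,y)$. Put $z_0=1+\lambda/\gamma$ and
$$V=\frac{x^2+y^2}{2\gamma}+\frac\epsilon2(z-z_0)^2 .$$
The Kolmogorov operator maps $V$ to $-(x^2+y^2)-z(z-z_0)+\text{const}\le C-cV$. Since $|\nabla V|^2\le CV$, it maps $V^p$ to a function bounded by $C_p-c_pV^p$ for every $p\ge2$. So $\mu$ has all moments, and Theorem 2(a) applies.

Consequently, on the window $(-6,6)^2$ used in [1], the Ulam resonances converge to the Dirichlet eigenvalues of $\mathcal G$, with multiplicities and without spurious limits, as $\tau\to0$ and $\delta^2/\tau\to0$. This holds for every $\epsilon>0$.

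**The two limits differ.** Let
$$dX^1=-X^1dt+\sqrt2\,dW^1,\qquad dX^2=-3X^2dt+\sqrt6\,dW^2,\qquad Y=\frac{X^1+X^2}{\sqrt2}.$$
Then $\mathcal G=2(\partial_y^2-y\partial_y)$ has spectrum $\{0,-2,-4,\dots\}$. By Mehler's formula, $T_\tau$ has eigenvalues $c(\tau)^l$, $l\ge0$, where $c(\tau)=e^{-2\tau}\cosh\tau$. The reduced resonances are
$$l\big(-2+\tau^{-1}\log\cosh\tau\big).$$
They tend to $-2l$ as $\tau\to0$, and to $-l$ as $\tau\to\infty$. Since $-1$ is not in the spectrum of $\mathcal G$, the large-lag statement of [1] cannot be strengthened to convergence of these resonances to that spectrum.

**Eigenvalues of $T_\tau'$ have spurious limits.** Corollary 2 of [1] is phrased with the eigenvalues of $T_\tau'$. In the preceding example these are $l\,c'(\tau)c(\tau)^{l-1}$. For $l\ge1/\tau$, their moduli start at order $1/\tau$, tend to zero, and have consecutive ratios $1+O(\tau)$. They therefore accumulate on all of $(-\infty,0]$ as $\tau\to0$. This is why Theorem 1 uses the logarithmic definition of [1, §3.3].

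**Noise on the observed variables cannot simply be dropped.** Let $dY=Z\,dt$ and $dZ=-(Y+Z)\,dt+\sqrt2\,dW$. Then $\mathcal L=0$, while $Y$ is Gaussian with correlation $c(\tau)=1-\tau^2/2+O(\tau^3)$. The reduced resonances $l\tau^{-1}\log c(\tau)$ again accumulate on all of $(-\infty,0]$. Degenerate but hypoelliptic effective generators are not treated here.
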